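# Universality of the critical slope for self-avoiding and general random walk copolymers

Claude

*Autonomous unpublished manuscript*

In this paper we study the random copolymer near a selective interface when the path measure has no renewal structure. We treat the strictly self-avoiding walk on $\mathbb Z^d$, $d\ge5$, and every centered random walk with finite variance. In both cases we prove that at weak coupling the free energy converges to that of the Brownian copolymer, and that the slope of the critical curve at the origin is the Brownian constant $K_c$. For random walks this solves the problem left open by Caravenna in [C, Ch. 5]. For the self-avoiding walk it shows that the directed model gives the exact weak coupling phase diagram of a polymer with true excluded volume. We also deduce that the annealed bound on the critical curve is strict at every coupling.

## 1. Introduction and results

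### 1.1. The model

For every $N\ge0$ we are given a finite measure $\mathbf w_N$ on paths $S=(S_0=0,S_1,\dots,S_N)$, of one of the following two types.

- **(SAW)** Here $d\ge5$ and $\mathbf w_N$ gives mass $\mu^{-N}$ to each $N$-step nearest-neighbor self-avoiding walk on $\mathbb Z^d$, where $\mu$ is the connective constant. We denote by $\sigma^2$ the diffusion constant of one coordinate, see Theorem 6.1.
- **(RW)** Here $\mathbf w_N$ is the law of a random walk in $\mathbb R^d$, $d\ge1$, whose last coordinate has increments with mean zero and variance $\sigma^2\in(0,\infty)$. Nothing else is assumed.

The *height* of the $i$-th monomer is $Y_i:=S_i^{(d)}/\sigma$. The monomer is *wet* if $Y_i<0$. We set $\Delta_i:=\mathbf 1_{\{Y_i<0\}}$ and $\mathcal N_N:=\sum_{i=1}^N\Delta_i$. We write $\mathbf w_N^y$ when all heights are shifted by $y\in\mathbb R$.

The charges $\omega=\{\omega_i\}$ are IID under $\mathbb P$, with mean zero, variance one and $\mathsf M(\alpha):=\mathbb E[e^{\alpha\omega_1}]<\infty$ for all $\alpha\in\mathbb R$. For $\lambda>0$ and $h\ge0$, the Hamiltonian, the partition function and the free energy are
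$$
\mathcal H_N:=-2\lambda\sum_{i=1}^N(\omega_i+h)\Delta_i,\qquad Z_N:=\mathbf w_N\big[e^{\mathcal H_N}\big],\qquad \mathrm F(\lambda,h):=\limsup_{N\to\infty}\frac1N\,\mathbb E\log Z_N .
$$
The existence of the limit plays no role below.

Paths with no wet monomer have a weight that is not exponentially small (for (SAW) see [HW]), so $\mathrm F\ge0$. Moreover $\mathrm F$ is nonincreasing in $h$. The polymer is *localized* if $\mathrm F>0$ and *delocalized* if $\mathrm F=0$. The critical curve is
$$
h_c(\lambda):=\inf\{h\ge0:\ \mathrm F(\lambda,h)=0\}.
$$
We will compare it with the two classical curves
$$
\underline h(\lambda):=\frac{\log\mathsf M(-4\lambda/3)}{4\lambda/3},\qquad \overline h(\lambda):=\frac{\log\mathsf M(-2\lambda)}{2\lambda},
$$
whose slopes at the origin are $2/3$ and $1$. Jensen's inequality gives the annealed bound $h_c\le\overline h$.

### 1.2. The Brownian model

Let $B$ (the polymer, with law $\mathbf P_x$ when started at $x$) and $W$ (the charges, with law $\mathbb P$) be independent Brownian motions. For $\kappa\ge0$ and a probability measure $\nu$ on $\mathbb R$ we set
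$$
\tilde{\mathcal H}_{s,t}:=-2\int_s^t\mathbf 1_{\{B_u<0\}}(\mathrm dW_u+\kappa\,\mathrm du),\qquad \tilde Z_t^\nu:=\int\nu(\mathrm dx)\,\mathbf E_x\big[e^{\tilde{\mathcal H}_{0,t}}\big].
$$
Let $\tilde{\mathrm F}(\kappa):=\lim_t t^{-1}\mathbb E\log\tilde Z_t^{\delta_0}$. By [BdH] there is a constant $K_c$ such that $\tilde{\mathrm F}(\kappa)>0$ for $\kappa<K_c$ and $\tilde{\mathrm F}(\kappa)=0$ for $\kappa\ge K_c$. It is known that
$$
2/3<K_c<1. \tag{1.1}
$$
The upper bound is proved in [T2] and the lower bound in [BdHO]. The weak inequality $K_c\ge2/3$ goes back to [BG].

### 1.3. The main results

**Theorem 1.1.** *In both cases (SAW) and (RW), and for every law of the charges as above,*
$$
\lim_{\lambda\to0}\frac{\mathrm F(\lambda,\kappa\lambda)}{\lambda^2}=\tilde{\mathrm F}(\kappa)\qquad\forall\kappa\ge0, \tag{1.2}
$$
$$
\lim_{\lambda\to0}\frac{h_c(\lambda)}{\lambda}=K_c. \tag{1.3}
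$$

Relation (1.2) gives only the lower bound in (1.3). For $\kappa>K_c$ it says that the free energy is $o(\lambda^2)$, while we must show that it is exactly zero. This is a statement about arbitrarily large scales at a fixed $\lambda$, and it is the core of the paper.

**Theorem 1.2.** *In both cases $h_c(\lambda)<\overline h(\lambda)$ for every $\lambda>0$, and $h_c(\lambda)>\underline h(\lambda)$ for all small $\lambda$.*

**Remark 1.3.** The proofs use only the four properties of $\mathbf w_N$ listed in Proposition 2.1, and none of them is a Markov property. They do not cover the self-avoiding walk in dimensions $2$, $3$ and $4$, where a Brownian limit under diffusive scaling is not expected.

### 1.4. An overview of the literature

The model comes from [GHLO]. For the simple random walk with binary charges, (1.2) and (1.3) are the main results of Bolthausen and den Hollander [BdH]. Giacomin and Toninelli [GT1] showed that the slope is the same for a wide class of charges. Caravenna and Giacomin [CG] obtained the weak coupling limit for general renewal processes with independent excursion signs. Renewals with finite mean are treated in [BCPSZ], and the pinning model in [CTT].

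All these works use the independence of the excursions away from the interface. This already fails for a walk that can jump across the interface. In [C, Ch. 5] the case of bounded increments with a density is approached through Markov renewal processes, and both (1.2) and (1.3) are left open. For self-avoiding copolymers, the existence of the transition and qualitative properties of the phase diagram are in [MRT, MCW, MW], and numerical estimates are in [CW]. To our knowledge the slope had not been identified for any self-avoiding model.

Our proof does not use the coarse graining of [BdH], and it gives a new proof of that result. It borrows three ideas:

- fractional moments as a finite volume test of delocalization [T1, DGLT, T2];
- the rare stretch strategy [BG, GT2];
- measuring a path by its interaction rather than by its length, as in [M, BdHO].

The main new ingredient is a delocalization criterion that needs only submultiplicativity, passes to the scaling limit, and is satisfied all the way down to $K_c$.

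### 1.5. Outline of the exposition

Section 2 collects what we need about the reference measure. In Section 3 we estimate fractional moments of the Brownian model. We prove (1.2) in Section 4, and (1.3) together with Theorem 1.2 in Section 5. The arguments specific to the self-avoiding walk are in Section 6. Positive constants $c,C$ may change from line to line.

## 2. Preliminary results

### 2.1. Four properties of the reference measure

For $L\ge1$ we set
$$
V_L(y):=1+\frac{y^+}{\sqrt L},\qquad \psi_L(y):=V_L(y)^{-2}.
$$
The *rescaled height* of an $N$-step path is $t\mapsto Y_{\lceil Nt\rceil}/\sqrt N$, $t\in[0,1]$. Weak convergence of paths refers to the uniform norm, and $\mathbf P=\mathbf P_0$ is Wiener measure.

**Proposition 2.1.** *The following properties hold.*

**(P1)** *As measures on increments, $\mathbf w_{N+N'}\le\mathbf w_N\otimes\mathbf w_{N'}$. Moreover $A_0:=\sup_N\mathbf w_N[1]<\infty$.*

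**(P2)** *Under $\mathbf w_N$ the rescaled height converges weakly to $A\,\mathbf P$, for some $A\in(0,\infty)$.*

**(P3)** *The variables $Y_N^2/N$ are uniformly integrable under $\mathbf w_N$, and*
$$
\mathbf w_N^y\big[V_N(Y_N);\ \mathcal N_N\ge1\big]\le C\,\psi_N(y)\qquad\forall N\ge1,\ y\in\mathbb R .
$$

**(P4)** *There is $c_0>0$ such that for every large $L$ one can define* admissible *paths, of lengths $0,L,2L,\dots$ and including the trivial path, with two properties.*

- *On admissible paths $\mathbf w_{kL}=\mathbf w_L^{\otimes k}$.*
- *Let $\mathbf w_L[\,\cdot\,;\gamma]$ be the restriction of $\mathbf w_L$ to the paths whose concatenation to $\gamma$ is admissible. If $L\to\infty$ and $\gamma_L$ is admissible, then every limit point of the rescaled height under $\mathbf w_L[\,\cdot\,;\gamma_L]$ is at least $c_0\mathbf P$.*

**Proof for (RW).** Property (P1) is trivial and (P2) is Donsker's theorem. For (P4) we declare every path admissible. Uniform integrability follows from the Central Limit Theorem and $\mathbf w_N[Y_N^2]=N$.

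By Kolmogorov's inequality, the probability of a wet monomer starting from $y$ is at most $4\psi_N(y)$. By the Markov property at the first wet monomer, the conditional mean of $V_N(Y_N)$ is at most $2$. This proves (P3). $\square$

The case (SAW) is treated in Section 6.

### 2.2. Convergence of the partition function

Until §5.3 we take $h=\kappa\lambda$ and
$$
n:=\lfloor\lambda^{-2}\rfloor .
$$
The $j$-th *cell* consists of the monomers $(j-1)n+1,\dots,jn$. We assume $\lambda$ so small that $\lambda^2n\ge1/2$ and $\log\mathsf M(-2\lambda)\le3\lambda^2$. Then for every path
$$
\mathbb E\,e^{\mathcal H_N}\le e^{3\mathcal N_N/n}. \tag{2.1}
$$

Fix $t\in\mathbb N$. We identify $(\Delta_i)_{i\le tn}$ with a step function on $[0,t]$, with steps of width $1/n$. For a measurable $\Delta:[0,t]\to[0,1]$ we set
$$
\mathcal H(\Delta):=-2\lambda\sum_{i=1}^{tn}(\omega_i+\kappa\lambda)\,n\!\int_{(i-1)/n}^{i/n}\!\Delta_u\,\mathrm du,\qquad \tilde{\mathcal H}(\Delta):=-2\int_0^t\Delta_u(\mathrm dW_u+\kappa\,\mathrm du).
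$$

**Lemma 2.2.** *Let $m_\lambda$ be finite measures on such functions, converging weakly in $L^2[0,t]$ to $m\ne0$ along a sequence $\lambda\to0$. Then $m_\lambda[e^{\mathcal H}]$ converges in law to $m[e^{\tilde{\mathcal H}}]$. The expectations of the logarithm and of the powers $\theta\in(0,1)$ converge too.*

**Proof.** For every real $p$, $\mathbb Ee^{p\mathcal H(\Delta)}$ is bounded uniformly in $\lambda$ and $\Delta$. Also $\mathbb E(\mathcal H(\Delta)-\mathcal H(\Delta'))^2\le C\|\Delta-\Delta'\|_2^2$. By the Cauchy–Schwarz inequality
$$
\mathbb E\big|e^{\mathcal H(\Delta)}-e^{\mathcal H(\Delta')}\big|\le C\|\Delta-\Delta'\|_2, \tag{2.2}
$$
and the same holds for $\tilde{\mathcal H}$.

Let $\Pi_q$ be the orthogonal projection on functions that are constant on $q$ equal subintervals $I_1,\dots,I_q$ of $[0,t]$. Then $m_\lambda[e^{\mathcal H(\Pi_q\Delta)}]$ is a function of the vector $(\mathcal H(\mathbf 1_{I_l}))_{l\le q}$. This function converges locally uniformly, and the vector converges in law to $(\tilde{\mathcal H}(\mathbf 1_{I_l}))_{l\le q}$. So convergence in law holds with $\Pi_q\Delta$ in place of $\Delta$.

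By (2.2) the error in $L^1(\mathbb P)$ is at most $Cm_\lambda[\|\Delta-\Pi_q\Delta\|_2]$, which vanishes as $\lambda\to0$ and then $q\to\infty$. Finally, Jensen's inequality bounds the moments of order $\pm2$ of $m_\lambda[e^{\mathcal H}]$, which gives the last statement. $\square$

Let $Z_N^\nu:=\int\nu(\mathrm dy)\,\mathbf w_N^y[e^{\mathcal H_N}]$. For $\theta\in(0,1)$ we define
$$
\Phi_t(\theta,\kappa):=\sup_\nu\mathbb E\big[(Z_{tn}^\nu)^\theta\big],\qquad \tilde\Phi_t(\theta,\kappa):=\sup_\nu\mathbb E\big[(\tilde Z_t^\nu)^\theta\big],
$$
where $\nu$ ranges over the probability measures on $\mathbb R$. Then
$$
\limsup_{\lambda\to0}\Phi_t(\theta,\kappa)\le A^\theta\,\tilde\Phi_t(\theta,\kappa). \tag{2.3}
$$
To see this, take almost optimal measures $\nu_\lambda$. Rescaled by $\sqrt n$, they converge along a subsequence to a probability measure on $[-\infty,\infty]$. For every $x\in[-\infty,\infty]$, the map $(x,B)\mapsto\mathbf 1_{\{x+B<0\}}\in L^2[0,t]$ is continuous at $(x,B)$ for $\mathbf P$-almost every $B$. So (P2) and Lemma 2.2 apply. By (2.2), allowing mass at $\pm\infty$ does not increase $\tilde\Phi_t$.

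### 2.3. The cost of a long dry stretch

We now recover, up to an arbitrarily small error, the exponent $3/2$ of the return time to the interface. We introduce the operator
$$
Q_Nf(y):=\mathbf w_N^y\big[f(Y_N);\ \mathcal N_N\le n\big].
$$
By (P1), $Q_{N+N'}f\le Q_NQ_{N'}f$ for $f\ge0$.

**Lemma 2.3.** *For every $\eta\in(0,1/2)$ there is $C$ such that, for all $n\ge1$ and $j\ge1$,*
$$
Q_{(j-1)n}\psi_n\le C\,j^{-3/2+2\eta}\,V_n .
$$

**Proof.** *Step 1: one change of scale.* We claim that there are integers $K,R$ such that for all $L\ge Rn$
$$
Q_{(K-1)L}V_{KL}\le K^{-1/2+\eta}\,V_L,\qquad Q_{(K-1)L}\psi_L\le K^{-1+\eta}\,\psi_{KL}. \tag{2.4}
$$
In this step $K\ge3$, and the constants $C$ do not depend on $K$.

Let $p_T(x,z)$ be the kernel of Brownian motion killed at $0$. For $x\ge0$,
$$
\int_0^\infty p_{K-1}(x,z)\Big(1+\frac z{\sqrt K}\Big)\mathrm dz\le\frac{C(1+x)}{\sqrt K},\qquad
\int_0^\infty\frac{p_{K-1}(x,z)}{(1+z)^2}\,\mathrm dz\le\frac{C\log K}{K(1+x/\sqrt K)^2}. \tag{2.5}
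$$
The first bound holds because the survival probability is at most $Cx/\sqrt K$ and $\int zp_{K-1}(x,z)\,\mathrm dz=x$. For the second, let $\varphi_T$ be the heat kernel. For $z\le\sqrt K$ use $p_T(x,z)\le\varphi_T(x-z)\,2xz/T$. For $z>\sqrt K$ use $p_T(x,z)\le\varphi_T(x-z)$ and $(1+z)^{-2}\le4K^{-1}(1+z/\sqrt K)^{-2}$.

Suppose that $L/n\to\infty$ and $y/\sqrt L\to x\in[0,\infty)$. The set of paths spending a time at most $\varepsilon$ below zero is closed. Hence (P2) and (P3) give, for every continuous $f\ge0$ with at most linear growth,
$$
\limsup\,Q_{(K-1)L}\big[f(\cdot/\sqrt L)\big](y)\le A\int_0^\infty p_{K-1}(x,z)f(z)\,\mathrm dz. \tag{2.6}
$$
The right-hand side is zero when $x=0$.

We now prove (2.4) with the factors $CK^{-1/2}$ and $CK^{-1}\log K$. There are three ranges of $y$.

- Let $y\ge x_0\sqrt{KL}$, with $x_0\ge1$, and drop the constraint on $\mathcal N$. Then $Q_{(K-1)L}V_{KL}(y)\le Cy/\sqrt{KL}\le CK^{-1/2}V_L(y)$. Also
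$$
Q_{(K-1)L}\psi_L(y)\le A_0\psi_L(y/2)+\mathbf w_{(K-1)L}\big[|Y_{(K-1)L}|\ge y/2\big].
$$
By uniform integrability the last term is at most $L/y^2$ if $x_0=x_0(K)$ is large. The sum is then at most $CK^{-1}\psi_{KL}(y)$.
- For $0\le y\le x_0\sqrt{KL}$, both bounds hold when $L/n$ is large. This follows from (2.5) and (2.6), arguing along subsequences.
- For $y<0$ we have $V_L(y)=\psi_{KL}(y)=1$. By monotonicity in $y$, both left-hand sides are at most $Q_{(K-1)L}V_{KL}(0)$, which tends to zero by (2.6).

Choosing first $K$ and then $R$ large gives (2.4).

*Step 2: iteration.* Set $\ell_i:=K^iRn$. For $(j-1)n<2\ell_0$ the lemma is trivial. Otherwise choose $I$ with $2\ell_I\le(j-1)n<2\ell_{I+1}$. Cut the path into consecutive pieces of lengths
$$
\ell_1-\ell_0,\ \dots,\ \ell_I-\ell_{I-1},\quad r,\quad \ell_I-\ell_{I-1},\ \dots,\ \ell_1-\ell_0,
$$
where $r$ is what remains.

Since $\psi_n\le\psi_{\ell_0}$, the last $I$ operators map $\psi_n$ to a function bounded by $K^{-(1-\eta)I}$. Next, $Q_r1\le A_0V_{\ell_I}$. Finally, the first $I$ operators map $V_{\ell_I}$ to a function bounded by $K^{-(1/2-\eta)I}V_n$. As $K^I\ge cj$, the lemma follows. $\square$

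## 3. Fractional moments of the Brownian model

Throughout this section times are integers. It is convenient to work with
$$
\mathcal L_t:=\int_1^2\mathrm dx\ \mathbf E_x\big[e^{\tilde{\mathcal H}_{0,t}};\ B_t\in[1,2]\big],\qquad \mathcal L_0=1 .
$$
Note that for $x\in[0,2]$
$$
\mathbb E\log\mathbf E_x\big[e^{\tilde{\mathcal H}_{0,t+1}};\ B_{t+1}\in[1,2]\big]\ge\mathbb E\log\mathcal L_t-C. \tag{3.1}
$$
Indeed, by Jensen's inequality removing $\tilde{\mathcal H}_{0,1}$ costs at most $2\kappa$, and the density of $B_1$ is bounded below on $[1,2]$.

**Proposition 3.1.** *Let $\kappa\ge0$.*

1. *$\tilde{\mathrm F}(\kappa)=\lim_t t^{-1}\mathbb E\log\mathcal L_t$.*
2. *For every $\theta\in(0,1)$ we have $\tilde\Phi_t(\theta,\kappa)\le Ct^2\exp\big(\theta(\tilde{\mathrm F}(\kappa)+4\theta)t\big)$.*
3. *If $\kappa>K_c$, there is $\theta\in(2/3,1)$ such that $\tilde\Phi_t(\theta,\kappa)\le Ct^2$.*

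**Proof.** *Step 1: removing the boundary conditions.* With $\gamma:=2\theta(\theta-\kappa)^+$, we claim that
$$
\tilde\Phi_t(\theta,\kappa)\le Ct^2e^{\gamma t}\max_{0\le s\le t+6}\mathbb E\mathcal L_s^\theta. \tag{3.2}
$$
We use repeatedly the inequality $(\sum a_i)^\theta\le\sum a_i^\theta$.

Let $\mathcal W_{s,s'}:=-2(W_{s'}-W_s)-2\kappa(s'-s)$, so that $\mathbb Ee^{\theta\mathcal W_{s,s'}}\le e^{\gamma(s'-s)}$. Paths with no zero in $[0,t]$ contribute at most $1+e^{\mathcal W_{0,t}}$ to $\tilde Z_t^\nu$.

Consider the paths with first zero in $[a-1,a]$ and last zero in $[b-1,b]$, where $1\le a\le b\le t$. Their Boltzmann factor outside $[a-1,b]$ is at most $(1+e^{\mathcal W_{0,a-1}})(1+e^{\mathcal W_{b,t}})$. This variable is independent of the remaining factor, and its $\theta$-th moment is at most $4e^{\gamma t}$. If $b-a\le2$, the remaining factor has mean at most $e^6$.

If $b-a\ge3$, we integrate out the noise on $[a-1,a+1]\cup[b-2,b]$ by Jensen's inequality, at the price of a constant. Let $\chi(x):=e^{-x^2/4}$. By the strong Markov property at the first zero, $B_{a+1}$ has density at most $\chi$. Given $B_{b-2}=x$, the probability of a zero before time $b$ is at most $\chi(x)$. So the remaining factor has $\theta$-th moment at most $C\,\mathbb EU_{b-a-3}^\theta$, where
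$$
U_s:=\int\mathrm dx\,\chi(x)\,\mathbf E_x\big[e^{\tilde{\mathcal H}_{0,s}}\chi(B_s)\big].
$$

It remains to show that $\mathbb EU_s^\theta\le C\,\mathbb E\mathcal L_{s+6}^\theta$. In $\mathcal L_{s+6}$ we condition on the noise in $[3,s+3]$ and apply the reverse Minkowski inequality $\|\int X\,\mathrm dm\|_\theta\ge\int\|X\|_\theta\,\mathrm dm$, valid for $X\ge0$ and $\theta<1$. For each path, the Boltzmann factor of the six outer time units has $\|\cdot\|_\theta\ge e^{-12\kappa}$. Since $\int_1^2\varphi_3(x-z)\,\mathrm dz\ge c\chi(x)$, we get (3.2).

*Step 2: proof of (1) and (2).* Let $\vartheta^s$ shift the noise by $s$. There is $c_1>0$ such that $p_g(x,z)\ge c_1g^{-3/2}$ for $g\ge1$ and $x,z\in[1,2]$. Forcing the path to stay positive during a time $g$, we get
$$
\mathcal L_{s+g+t}\ge c_1g^{-3/2}\,\mathcal L_s\,(\mathcal L_t\circ\vartheta^{s+g}). \tag{3.3}
$$
Taking $g=1$, we see by superadditivity that $f:=\lim t^{-1}\mathbb E\log\mathcal L_t$ exists and that $\mathbb E\log(c_1\mathcal L_t)\le(t+1)f$. Taking $s=t=0$ gives $f\ge0$, and (3.1) gives $f\le\tilde{\mathrm F}(\kappa)$.

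The variable $\log\mathcal L_t$ is a $2\sqrt t$-Lipschitz function of the white noise. Gaussian concentration [L] therefore yields
$$
\mathbb E\exp\big(\alpha(\log\mathcal L_t-\mathbb E\log\mathcal L_t)\big)\le e^{2\alpha^2t}\qquad\forall\alpha\in\mathbb R. \tag{3.4}
$$
In particular $t^{-1}\log\mathcal L_t\to f$ almost surely. From (3.2), (3.4) and $\gamma\le2\theta^2$ we obtain (2) with $f$ in place of $\tilde{\mathrm F}(\kappa)$. By Jensen's inequality $\tilde{\mathrm F}(\kappa)\le f+4\theta$ for every $\theta\in(0,1)$, so $f=\tilde{\mathrm F}(\kappa)$.

*Step 3: rare stretches.* We show that
$$
\tilde{\mathrm F}(\kappa)=0,\quad 0<\theta<2/3\qquad\Longrightarrow\qquad\mathbb E(c_1\mathcal L_t)^\theta\le1\quad\forall t. \tag{3.5}
$$
Suppose that $\zeta:=\log(c_1\mathcal L_t)$ satisfies $\mathbb Ee^{\theta\zeta}>1$ for some $t$. Let $m:=\mathbb E[\zeta e^{\theta\zeta}]/\mathbb Ee^{\theta\zeta}$, which is positive by convexity. For independent copies $\zeta_i$ of $\zeta$, Cramér's theorem gives, for large $k$,
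$$
p:=\mathbb P(\zeta_1+\dots+\zeta_k\ge km)\ge e^{-\theta km}.
$$
Cut time into slots of length $\ell:=k(t+1)$. Each slot consists of $k$ repetitions of a unit interval followed by an interval of length $t$. The latter intervals carry independent copies of $\zeta$, and we call the slot *good* if their sum is at least $km$.

The gaps $g_i$ between the indices of successive good slots are IID with mean $1/p$. By (3.3), at the end $T$ of the $q$-th good slot,
$$
\log\mathcal L_T\ge\sum_{i=1}^q\Big(km-\frac32\log(g_i\ell)\Big).
$$
Each term has mean at least $km(1-\frac32\theta)-\frac32\log\ell$, which is positive for large $k$. The law of large numbers gives $f>0$, a contradiction.

*Step 4: proof of (3).* Let $\theta_0<2/3$. Since $K_c\ge2/3$, we have $\gamma=0$ at $(\theta_0,K_c)$. Then (3.2) and (3.5) give $\tilde\Phi_t(\theta_0,K_c)\le Ct^2$.

Set $\kappa_1:=\kappa+1$, so that $\mathbb E\tilde Z_t^\nu(\kappa_1)\le1$, and write $\kappa=(1-s)K_c+s\kappa_1$ with $s\in(0,1)$. We apply Hölder's inequality first in the path and then in the noise:
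$$
\|\tilde Z_t^\nu(\kappa)\|_\theta\le\|\tilde Z_t^\nu(K_c)\|_{\theta_0}^{1-s}\,\|\tilde Z_t^\nu(\kappa_1)\|_1^{s},\qquad\frac1\theta=\frac{1-s}{\theta_0}+s .
$$
Hence $\tilde\Phi_t(\theta,\kappa)\le Ct^2$. If $\theta_0$ is close to $2/3$, then $\theta\in(2/3,1)$. $\square$

## 4. The scaling limit of the free energy

In this section we prove (1.2).

**Upper bound.** We cut the path at the multiples of $tn$, use (P1), and condition successively on the charges of the earlier pieces. This gives
$$
\mathbb EZ_N^\theta\le C\,\Phi_t(\theta,\kappa)^{\lfloor N/tn\rfloor},
$$
where $C=C(t)$ accounts for the last incomplete piece, by (2.1). Thus $n\mathrm F\le(\theta t)^{-1}\log\Phi_t(\theta,\kappa)$. By (2.3) and Proposition 3.1(2),
$$
\limsup_{\lambda\to0}\,n\,\mathrm F(\lambda,\kappa\lambda)\le\frac{\log(Ct^2)}{\theta t}+\tilde{\mathrm F}(\kappa)+4\theta,
$$
where now $C$ does not depend on $t$. We let $t\to\infty$ and then $\theta\to0$.

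**Lower bound.** We use (P4) with $L=tn$. Let $Z^{(k)}$ be the restriction of $Z_{kL}$ to the paths such that, for every $1\le i\le k$, the first $iL$ steps are admissible and $Y_{iL}\in[\sqrt n,2\sqrt n]$.

The ratio $Z^{(k+1)}/Z^{(k)}$ is an average, over admissible $\gamma$ with final height $y\in[0,2\sqrt n]$, of the one-step partition functions
$$
X(\gamma,y):=\mathbf w_L^y\big[e^{\mathcal H_L};\ Y_L\in[\sqrt n,2\sqrt n];\ \gamma\big].
$$
These are computed with the charges of the $(k+1)$-th piece, which are independent of the averaging weights. By Jensen's inequality,
$$
n\,\mathrm F(\lambda,\kappa\lambda)\ge\frac1t\inf_{\gamma,y}\mathbb E\log X(\gamma,y).
$$

Take almost minimizing pairs $(\gamma,y)$ as $\lambda\to0$. Along a subsequence $y/\sqrt n$ converges to some $x\in[0,2]$. By (P2) and (P4), along a further subsequence the law of the rescaled height converges to a measure lying between $c_0\mathbf P_x$ and $A\mathbf P_x$. Lemma 2.2 and (3.1) then give
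$$
\liminf_{\lambda\to0}\,n\,\mathrm F(\lambda,\kappa\lambda)\ge\frac1t\big(\log c_0+\mathbb E\log\mathcal L_{t-1}-C\big).
$$
Neither $c_0$ nor $C$ depends on $t$, so Proposition 3.1(1) completes the proof of (1.2). $\square$

In particular $\liminf_{\lambda\to0}h_c(\lambda)/\lambda\ge K_c$.

## 5. The slope at the origin

We fix $\kappa>\kappa'>K_c$ and take $\theta\in(2/3,1)$ as in Proposition 3.1(3) for $\kappa'$. We are going to prove that $\mathrm F(\lambda,\kappa\lambda)=0$ for all small $\lambda$, which completes the proof of (1.3).

### 5.1. A criterion for delocalization

We use the wet monomers as a clock. Set $T_0:=0$ and
$$
T_{i+1}:=\min\{j>T_i:\ \mathcal N_{jn}-\mathcal N_{T_in}\ge n\}.
$$
The cells $T_i+1,\dots,T_{i+1}$ form a *stage*. A stage has at least $n$ and fewer than $2n$ wet monomers, and at least one of them is in its last cell. A stretch of $M$ stages and $j$ cells is described by the random kernel
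$$
\mathcal K_j^M(y,\mathrm dy'):=\mathbf w_{jn}^y\big[e^{\mathcal H_{jn}};\ T_M=j,\ Y_{jn}\in\mathrm dy'\big].
$$

Write $V:=V_n$. For a nonnegative random kernel $\mathcal K$ we set
$$
\|\mathcal K\|:=\sup\big\{\mathbb E\big[(\nu\mathcal KV)^\theta\big]:\ \nu\text{ a deterministic measure on }\mathbb R,\ \nu(V)=1\big\}.
$$
This quantity is monotone and subadditive. If $\mathcal K$ and $\mathcal K'$ are independent, conditioning on $\mathcal K$ gives $\|\mathcal K\mathcal K'\|\le\|\mathcal K\|\,\|\mathcal K'\|$. Finally we put $u_0:=1$ and
$$
u_M:=\sum_{j\ge1}\|\mathcal K_j^M\| .
$$

**Lemma 5.1.** *We have $u_{M+M'}\le u_Mu_{M'}$. If $u_M<1$ for some $M$, then $\mathrm F(\lambda,\kappa\lambda)=0$.*

**Proof.** Fix the values of the times $T_i$ at which we cut the path. By (P1) we can bound its contribution by the product of the kernels of the pieces. These kernels involve disjoint sets of charges, so they are independent. The first statement follows.

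For the second, we cut an $N$-step path after every $M$ stages. The last incomplete piece has fewer than $(2M+1)n$ wet monomers. By (2.1), its partition function has mean at most $A_0e^{3(2M+1)}$ for every starting height. Since $V\ge1$ and $V(0)=1$,
$$
\sup_N\mathbb EZ_N^\theta\le\big(A_0e^{3(2M+1)}\big)^\theta\sum_{i\ge0}u_M^i<\infty .
$$
Jensen's inequality gives $\mathrm F\le0$. $\square$

### 5.2. The criterion holds above the Brownian slope

We need one estimate for long stages and one for short stretches. The first is where the inequality $\theta>2/3$ is used.

**Lemma 5.2.** *There are $C,\delta>0$ such that, for all small $\lambda$, we have $u_1\le C$ and*
$$
\sum_{j>J}\|\mathcal K_j^1\|\le CJ^{-\delta}\qquad\forall J>0 .
$$

**Proof.** On $\{T_1=j\}$, the first $j-1$ cells contain fewer than $n$ wet monomers and the last cell contains at least one. By (2.1), (P1), (P3) and Lemma 2.3,
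$$
\mathbb E\big[\mathcal K_j^1V\big]\le C\,Q_{(j-1)n}\psi_n\le C\,j^{-3/2+2\eta}\,V .
$$
Jensen's inequality gives $\|\mathcal K_j^1\|\le Cj^{-\theta(3/2-2\eta)}$. For small $\eta$ the exponent is less than $-1$. $\square$

**Lemma 5.3.** *There are $C,c>0$ such that, for all $j,M\ge1$,*
$$
\limsup_{\lambda\to0}\|\mathcal K_j^M\|\le Cj^2e^{-cM}.
$$

**Proof.** We separate the last cell by (P1) and integrate out its charges by Jensen's inequality. By (2.1) and (P3), this cell and the function $V$ together contribute at most a constant factor.

The first $j-1$ cells contain at least $(M-1)n$ wet monomers. Since $\lambda^2n\ge1/2$, their Boltzmann factor at $\kappa$ is at most $e^{-(\kappa-\kappa')(M-1)}$ times the one at $\kappa'$. As $\nu(V)=1$ implies $\nu(\mathbb R)\le1$, we obtain
$$
\|\mathcal K_j^M\|\le Ce^{-\theta(\kappa-\kappa')M}\,\Phi_{j-1}(\theta,\kappa'),
$$
with $\Phi_0=1$. We conclude by (2.3) and Proposition 3.1(3). $\square$

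The bound of Lemma 5.3 cannot be summed over all $j$. To close the gap we use the longest stage. If $M$ stages occupy more than $J$ cells, then one of them, say the $i$-th, occupies more than $J/M$ cells. Cutting the path before and after this stage, we get from Lemma 5.2
$$
u_M\le\sum_{j\le J}\|\mathcal K_j^M\|+C\Big(\frac JM\Big)^{-\delta}\sum_{i=1}^Mu_{i-1}\,u_{M-i}.
$$

Let $\bar u_M:=\limsup_{\lambda\to0}u_M$, which is at most $C^M$ by Lemmas 5.1 and 5.2. Lemma 5.3 yields
$$
\bar u_M\le CJ^3e^{-cM}+C\Big(\frac JM\Big)^{-\delta}\sum_{i=1}^M\bar u_{i-1}\,\bar u_{M-i}. \tag{5.1}
$$

Set $\Lambda:=\limsup_MM^{-1}\log\bar u_M<\infty$, and suppose that $\Lambda\ge0$. For every $\varepsilon>0$ we have $\bar u_i\le C_\varepsilon e^{(\Lambda+\varepsilon)i}$ for all $i$. Choosing $J=e^{cM/4}$ in (5.1) and then letting $\varepsilon\to0$, we find
$$
\Lambda\le\max\Big\{-\frac c4,\ \Lambda-\frac{c\delta}4\Big\},
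$$
which is impossible. So $\Lambda<0$, and $\bar u_M<1$ for some $M$.

For this $M$ we have $u_M<1$ for all small $\lambda$. By Lemma 5.1, $\mathrm F(\lambda,\kappa\lambda)=0$ for these $\lambda$. This completes the proof of Theorem 1.1. $\square$

### 5.3. Proof of Theorem 1.2

The lower bound follows from (1.3) and (1.1). For the upper bound we compare the model with a weakly coupled one by conditioning on a small amount of information about the charges. A related monotonicity in the coupling is used for pinning models in [GLT].

Fix $\lambda>0$. The variable $X:=e^{-2\lambda\omega_1}/\mathsf M(-2\lambda)$ has mean one and is not constant. So there is a bounded function $\phi$ with $\mathbb E\phi(\omega_1)=0$ and $\mathbb E[X\phi(\omega_1)]=-1$.

Let $\lambda'$ be small and $s:=\tanh(2\lambda')$. Given $\omega$, draw independent signs $\omega_i'$ with
$$
\mathbb P(\omega_i'=\pm1\mid\omega)=\tfrac12\big(1\pm s\,\phi(\omega_i)\big).
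$$
The $\omega_i'$ are IID symmetric signs, and
$$
\mathbb E[X\mid\omega_1']=1-s\,\omega_1'=\frac{e^{-2\lambda'\omega_1'}}{\cosh(2\lambda')} .
$$

We denote by primes the quantities of the model with charges $\omega'$ and the same reference measure. Take $K\in(K_c,1)$ and $h':=K\lambda'$, and define $h$ by
$$
\lambda\big(\overline h(\lambda)-h\big)=\lambda'\big(\overline h{}'(\lambda')-h'\big).
$$
Then $\mathbb E[Z_N\mid\omega']=Z_N'$, so $\mathrm F(\lambda,h)\le\mathrm F'(\lambda',h')$ by Jensen's inequality. For small $\lambda'$ the right-hand side vanishes by (1.3), while $0<h<\overline h(\lambda)$ because $\overline h{}'(\lambda')\sim\lambda'$. $\square$

## 6. Appendix: the self-avoiding walk

We prove Proposition 2.1 in the case (SAW). Let $G(x):=\sum_{N\ge0}\mathbf w_N[S_N=x]$. We rely on the following known results. The first two are due to Hara and Slade [HS] (see also [MS, Ch. 6]) and the third to Hara [H].

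**Theorem 6.1.** *Let $d\ge5$.*

1. *$\mathbf w_N[1]\to A\in(0,\infty)$.*
2. *There is $\sigma>0$ such that, under the uniform measure on $N$-step self-avoiding walks, $(S_{\lceil Nt\rceil}/(\sigma\sqrt N))_{t\in[0,1]}$ converges weakly to standard $d$-dimensional Brownian motion.*
3. *$G(x)\le C(1+|x|)^{2-d}$.*

Subwalks of a self-avoiding walk are self-avoiding, so (P1) and (P2) are immediate.

### 6.1. A moment bound

Let $\Omega_N:=N^{-1/2}(\max_{i\le N}Y_i-\min_{i\le N}Y_i)$ and $\tau_N(x):=\mathbf w_N[\Omega_N\ge x]$. We claim that, for some constant $D$,
$$
\tau_N(x)\le Dx^{-4}\qquad\forall N\ge1,\ x>0. \tag{6.1}
$$
This implies (P3). Uniform integrability is clear. If the walk starts at $y$ and has a wet monomer, then both $V_N(y)$ and $V_N(Y_N)$ are at most $1+\Omega_N$. Hence the left-hand side in (P3) is at most $\mathbf w_N[(1+\Omega_N)^3]\,\psi_N(y)$.

To prove (6.1), let $K:=\lceil128A_0^2\rceil$. By (P2), $\tau^*(x):=\sup_N\tau_N(x)\to0$ as $x\to\infty$. So we can choose $x_0$ such that, for $x\ge x_0$,
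$$
K^2A_0^3(2K)^4\,\tau^*(x/2K)\le\tfrac12,\qquad\text{and}\qquad\tau_N(x)=0\ \text{ for }N\le2K .
$$
With $D:=A_0x_0^4$, the bound (6.1) is trivial if $x\le x_0$ or $N\le2K$.

In the remaining case we use induction on $N$. Split the walk into $K$ parts of length at most $2N/K$. If $\Omega_N\ge x$, then either one part has range at least $x\sqrt N/2$, or two parts have range at least $x\sqrt N/(2K)$. By (P1),
$$
\tau_N(x)\le KA_0^2\,D\big(x\sqrt{K/8}\big)^{-4}+K^2A_0^3\,D\,(x/2K)^{-4}\,\tau^*(x/2K)\le Dx^{-4}. \qquad\square
$$

### 6.2. Concatenation at a constant cost

It remains to prove (P4). We join consecutive walks along short straight segments, after trimming a bounded number of steps at their ends.

Let $g(x):=(1+|x|)^{5/2-d}$. Since $d\ge5$, Theorem 6.1(3) gives the following three facts:
$$
\sum_{N>k}\mathbf w_N[S_N=x]\le\varepsilon_k\,g(x)\quad\text{for all }x,\text{ with }\varepsilon_k\to0, \tag{6.2}
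$$
$$
C_1:=1+\sum_{k\in\mathbb Z}g(ke_1)<\infty,\qquad\lim_{r\to\infty}\sum_xG(x)\,g(x+re_1)=0. \tag{6.3}
$$
For (6.2), note that $G/g$ vanishes at infinity and that the left-hand side tends to zero for each $x$.

We fix three parameters, in this order:

- an integer $\ell\ge1$ with $C_1\varepsilon_\ell\le1/4$;
- the number $\epsilon:=\frac13\,g(\ell e_1)(1+4\ell)^{-d}$;
- an integer $r>\ell$ with $\sum_xG(x)g(x+re_1)\le\epsilon/4$.

**Links.** Let $\eta$ be an $L$-step self-avoiding walk from the origin. We set $o(\eta):=\eta_L+\ell e_1$ and $\mathbb L(\eta):=\eta_L+\mathbb Ze_1$. We call $\eta$ a *link* if:

(a) $\eta_L^{(1)}\ge\frac34\sqrt L$, and $-\frac13\sqrt L\le\eta_i^{(1)}\le\eta_L^{(1)}+\frac13\sqrt L$ for all $i$;

(b) $\eta$ does not visit $\eta_L+ke_1$ for any $k\ge1$;

(c) $\sum_{x\in\eta\setminus\mathbb L(\eta)}g(x-o(\eta))<g(\ell e_1)$.

A path is *admissible* if it is a self-avoiding concatenation of links. The first requirement of (P4) is then clear. By (a), links that are not consecutive are automatically disjoint, so a new link only has to avoid the previous one.

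Let $\gamma$ be admissible, with last link $\eta$. We translate coordinates so that $o(\eta)=0$, and we set $O:=\eta\cup\mathbb Ze_1$. By (c), we have $\sum_{x\in O}g(x)\le C_1$, and the points of $\eta$ outside $\mathbb Ze_1$ are at distance greater than $\ell$ from $0$. If $\gamma$ is trivial, we let it sit at $-\ell e_1$ and take $O=\mathbb Ze_1$.

**Good walks.** Put $L':=L-r$. An $L'$-step self-avoiding walk $S$ from $0$ is *good* if:

1. it does not visit $O$ after time $\ell$;
2. it does not visit $S_{L'}+\mathbb Ze_1$ before time $L'-\ell$;
3. $\sum_{i\le L'}g(S_i-S_{L'}-re_1)\le\epsilon$;
4. $|S_i^{(1)}/\sqrt{L'}-i/L'|<1/8$ for all $i$.

Let $\mathbf P^d$ be the $d$-dimensional Wiener measure. We claim that, for each of the conditions 1–3, the rescaled walks violating it have limit points bounded by $\frac14A\,\mathbf P^d$.

For condition 1, (P1) bounds the measure of these walks by $\sum_{k>\ell}\rho_k\otimes\mathbf w_{L'-k}$, where $\rho_k$ is $\mathbf w_k$ restricted to $\{S_k\in O\}$. By (6.2),
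$$
\sum_{k>\ell}\rho_k[1]\le\tfrac14,\qquad\sum_{k>k_1}\rho_k[1]\le C_1\varepsilon_{k_1},
$$
uniformly in $\gamma$. Thus large values of $k$ are negligible. For bounded $k$ the first $k$ steps disappear under rescaling, and Theorem 6.1 applies to the remaining ones. This proves the claim for condition 1, and time reversal gives it for condition 2.

For condition 3, we bound the indicator of failure by $\epsilon^{-1}\sum_ig(S_i-S_{L'}-re_1)$. The same argument then applies with the measures $\rho_k:=\epsilon^{-1}g(S_k+re_1)\,\mathbf w_k$ on the last $k$ steps, whose total mass is at most $1/4$.

Condition 4 defines an open set of positive Wiener measure and involves only the first coordinate. Therefore every limit point of the rescaled height of good walks is at least $c\,\mathbf P$, with $c>0$ independent of the sequence $\gamma_L$.

**From good walks to links.** Let $S$ be good. Let $k\le\ell$ be the time of its last visit to $\mathbb Ze_1$, at the point $ze_1$, so that $|z|\le k$. Let $L'-k'$, with $k'\le\ell$, be the time of its first visit to $S_{L'}+\mathbb Ze_1$. We build an $L$-step path $\eta'$ in three parts:

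- it goes straight from the endpoint $-\ell e_1$ of $\gamma$ to $ze_1$;
- it follows $S$ from time $k$ to time $L'-k'$;
- it makes the remaining $r+k+k'-\ell-z\in[r-\ell,r+2\ell]$ steps in the direction $e_1$.

The two straight parts lie on distinct parallel lines, which the middle part meets only at its ends. So $\eta'$ is self-avoiding and satisfies (b). For large $L$, condition 4 gives (a).

We have $|o(\eta')-S_{L'}-re_1|\le4\ell$. By condition 3, the middle part contributes at most $(1+4\ell)^d\epsilon=\frac13g(\ell e_1)$ to the sum in (c). The contribution of the first straight part vanishes as $L\to\infty$. Hence $\eta'$ is a link.

Moreover $\eta'$ meets $\eta$ only at its starting point:

- for the first straight part, this is (b) for $\eta$;
- the middle part avoids $\mathbb Ze_1$ after time $k$, cannot reach the other points of $\eta$ within time $\ell$, and avoids them afterwards by condition 1;
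- the last straight part lies beyond $\eta$ in the direction $e_1$, by (a) and condition 4.

So the concatenation of $\gamma$ and $\eta'$ is admissible.

Finally, the map $S\mapsto\eta'$ multiplies the weight by $\mu^{-r}$ and is at most $(\ell+1)^2(2d)^{2\ell}$-to-one. It changes the rescaled height by $O(L^{-1/2})$ in the uniform norm. This proves (P4), and the proof of Proposition 2.1 is complete. $\square$
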